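\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbf{R}}\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}\newcommand{\Gen}{\mathring{\mathrm{G}}}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Real Grassmannian polylogarithms and Gelfand-MacPherson forms for all Pontryagin classes}
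\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct the real bi-Grassmannian polylogarithm cocycle for every Pontryagin class $p_k$. It was known for $p_1$ and in part for $p_2$. One of its components is a higher Rogers function of $4k$ points in $\mathbf{RP}^{2k-1}$, whose functional equation has the square of the Euler cocycle as its constant term. We also compute the Gelfand-MacPherson forms of $p_k$ on all Grassmannians. The one-form among them has been regarded as the differential of a real Grassmannian polylogarithm. We prove that it is nowhere closed for $k\geq2$, which answers a question of Rojas.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
The Rogers dilogarithm connects two descriptions of the first Pontryagin class. Its differential is the integral of the Pontryagin form over torus orbits in a Grassmannian. The constant in its five-term relation depends only on the cyclic order of five points, and it underlies the combinatorial formula of Gabrielov, Gelfand and Losik \cite{GGL}. Gelfand and MacPherson \cite{GM82} introduced their forms in order to extend this picture to the higher classes. In this paper we carry out the passage from the Pontryagin form, through polylogarithms, to a combinatorial cocycle for every $p_k$.

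\subsection{Gelfand-MacPherson forms}
Throughout, $k\geq1$, $n=2k$, $P=p_k$ and $N=p+q$. Let $\Gen_p^q$ be the variety of $p$-planes in $N$-space with nonzero Pl\"ucker coordinates. Its quotient $\mathrm C_p^q$ by the diagonal torus $H\subset\mathrm{PGL}_N$ is the space of generic configurations of $N$ points in $\PP^{p-1}$. The Gelfand-MacPherson form $\widehat P_p^q$ on $\mathrm C_p^q(\R)$ is the integral over the $H(\R)$-orbits of the invariant form representing $p_k$ of the tautological bundle. It has degree $2n+1-N$.

We describe a $p$-plane by its annihilator $W$, a $q$-plane with Pl\"ucker coordinates $\Delta_B$. The coordinates $z_j$ cut out hyperplanes $h_j$ in the complex projective space $\PP(W)\cong\mathbf{CP}^{q-1}$. For an ordered set $I=(i_0,\ldots,i_m)$ put $\omega_I=\bigwedge_{l=1}^m\dd\log(z_{i_l}/z_{i_0})$. For disjoint $I,J$ with $q$ elements each, the \textsf{single-valued Aomoto polylogarithm} is
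\[
\A(I;J)=(2\pi\ii)^{1-q}\int_{\PP(W)}\omega_I\wedge\overline{\omega}_J .
\]
Integrals of this kind are studied in general in \cite{BD}.

\begin{introtheorem}\label{A}
The form $\widehat P_p^q$ vanishes unless $p=n$. For $p=n$ it is polylogarithmic of weight at most $n$, and
\[
\widehat P_n^q=(-1)^{k+\binom{N-1}{2}}\,2^{N-1}\int_{\PP(W)}\bigwedge_{j=2}^N\frac{\dd\arg(z_j/z_1)}{2\pi}.
\]
The one-form is
\begin{equation}\label{oneform}
\widehat P_n^n=\frac{2}{(2\pi)^n}\sum_{|B|=n}\sgn(B,B^c)\,\A(B;B^c)\,\dd\log|\Delta_B|.
\end{equation}
\end{introtheorem}

Rojas \cite{Roj} evaluated the forms in rank two, and wrote $\widehat P_n^n$ as a rational integral over a simplex; whether it is polylogarithmic was left open. Goncharov \cite{Gon13} defines his analytic Grassmannian polylogarithm as a primitive of the sum in \eqref{oneform}, with the multivalued Aomoto polylogarithm in place of $\A$. He notes that its relation to the construction of \cite{GM82} is unclear. Formula \eqref{oneform} gives that relation. Closedness, however, is lost in passing to single-valued functions.

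\begin{introtheorem}\label{B}
For $k\geq2$, the form $\widehat P_n^n$ is not closed on any nonempty open subset of $\mathrm C_n^n(\R)$.
\end{introtheorem}

The one-form of the Pontryagin character is a nonzero multiple of $\widehat P_n^n$ \cite[\S3]{Roj}, so the closedness question of \cite{Roj} has a negative answer. In particular, for $k\geq2$ there is no function with differential $\widehat P_n^n$, as described in \cite[\S1.2]{Gon13}.

\subsection{The real bi-Grassmannian cocycle}
The right replacement for a primitive involves all the Grassmannians at once. Let $\alpha_j\colon\Gen_p^q\to\Gen_{p-1}^q$ project $W$ along the $j$th axis, and let $\beta_j\colon\Gen_p^q\to\Gen_p^{q-1}$ intersect $W$ with $\{z_j=0\}$. On configurations, $\alpha_j$ projects from a point and $\beta_j$ omits it. Collections of forms $(\phi_p^q)_{p,q\geq1}$ make up the \textsf{bi-Grassmannian complex}, with differential
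\[
D=(-1)^N\dd+\alpha-\beta,\qquad\alpha=\sum_{j=1}^N(-1)^j\alpha_j^*,\qquad\beta=\sum_{j=1}^N(-1)^j\beta_j^* .
\]
The differential relation of \cite{GM82} says that $\mathsf P=(2^{1-N}\widehat P_p^q)$ is a cocycle. Let $\mathsf V$ be the cochain whose only component is $(2\pi\ii)^{-n}\omega_{(1,\ldots,n+1)}$ on $\Gen_n^1(\R)\subset\mathbf{RP}^n$. The following is our main result.

\begin{introtheorem}\label{C}
For every $k\geq1$ there exist, for $p\geq n$,
\begin{itemize}
\item real-analytic forms $\Phi_p^q$ of degree $2n-N$ on $\mathrm C_p^q(\R)$, for $N\leq2n$, which are polylogarithmic of weight at most $n$, and
\item functions $c_p^q\colon\mathrm C_p^q(\R)\to\Q$, for $N=2n+1$, which depend only on the oriented matroid,
\end{itemize}
all alternating in the $N$ points, such that
\[
\mathsf P=c+D\Phi .
\]
Moreover, $\mathsf V=c+D\Psi$ for a cochain $\Psi$ of real-analytic polylogarithmic forms of weight at most $n$ on the spaces $\Gen_p^q(\R)$ with $p\geq n$.
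\end{introtheorem}

Thus $(c,\Psi)$ is a bi-Grassmannian cocycle with values in $\Q\to\Omega^0\to\cdots\to\Omega^{n-1}$, which we take as the real analogue of the Deligne complex. Goncharov \cite[\S1.2]{Gon13} identifies such a cocycle as the essential ingredient of the approach of \cite{GGL}. He records that it is available only for $k=1$ and, for the most part, for $k=2$ \cite{You,Gon00}.

The bottom row of $c$ has a closed form. For generic vectors in $\R^n$, the Sullivan-Smillie Euler cocycle (see \cite{BM}) is
\[
e(v_0,\ldots,v_n)=2^{-n}\prod_{j=0}^n\sgn\det(v_0,\ldots,\widehat{v_j},\ldots,v_n).
\]

\begin{introtheorem}\label{D}
In Theorem \ref{C} one can take $c_n^{n+1}=\Alt(e\smile e)$. The function $L=\Phi_n^n$ of $2n$ points in $\mathbf{RP}^{n-1}$ then satisfies $\dd L=2^{1-2n}\widehat P_n^n+\beta\Phi_n^{n-1}$ and
\[
\sum_{j=1}^{2n+1}(-1)^jL(v_1,\ldots,\widehat{v_j},\ldots,v_{2n+1})
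=\Alt\bigl(e(v_1,\ldots,v_{n+1})\,e(v_{n+1},\ldots,v_{2n+1})\bigr).
\]
\end{introtheorem}

For $k=1$ this is the five-term relation of the Rogers dilogarithm.

\subsection{Galleries}
One cannot prove Theorem \ref{C} by taking primitives one after another, since the components of $\mathrm C_p^q(\R)$ can have complicated topology. Over $\C$, Hain \cite{Hai} avoided the corresponding difficulty by passing to Zariski open subsets. We instead work with the complement of the hyperplanes in $\PP(W)$. We model it by a complex of galleries of real chambers. This complex depends only on the oriented matroid and has no homology in degrees $\geq q$. The required chains are then found by linear algebra over $\Q$, and their periods are polylogarithms.

The gallery complex is a relative of the complexes of Salvetti \cite{Sal} and Bestvina \cite{Bes}, with a cyclic symmetry in the style of Connes. The use of simplices lying in the projective span of their vertices follows the work of Hanamura and MacPherson \cite{HM} on the complex Grassmannian cocycle. Gelfand and MacPherson later expressed Pontryagin classes through oriented matroids by another method \cite{GM92}, which does not involve polylogarithms.

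\subsection*{Conventions on polylogarithms}
A germ of a holomorphic form is \textsf{polylogarithmic of weight at most $w$} if it is a $\C$-linear combination of forms $G\,\dd\log f_1\wedge\cdots\wedge\dd\log f_r$. Here the $f_l$ are rational functions, and $G$ is a product of logarithms and multiple polylogarithms of rational functions, of total weight at most $w-r$. An analytic form is polylogarithmic if it has such a germ in each connected component of its domain. By analytic continuation it then has one at every point outside a hypersurface. These forms are stable under $\dd$.

\subsection*{Notation}
Orientations and fibre-first integration are as in \cite{Roj}. We write $S=\{1,\ldots,N\}$, and $H^\circ$ for the group of positive points of $H$. The operator $\Alt$ is the signed average over permutations. We put
\[
s_N=(-1)^{k+\binom{N-1}2},\qquad\text{so that}\quad s_N=(-1)^Ns_{N-1},\quad s_{n+1}=1,\quad s_{2n+1}=(-1)^k .
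\]

\section{Logarithmic forms and their integrals: reduction and regularisation}

\subsection{Polylogarithmic forms}
An \textsf{iterated integral} of length $0$ is a constant. One of length at most $m$, in polynomial letters $f_\nu$ on an affine space, is a germ $G$ with $\dd G=\sum G_\nu\,\dd\log f_\nu$, where the $G_\nu$ have length at most $m-1$. We use three standard facts.
\begin{enumerate}
\item[(P1)] Suppose the letters have degree at most one in each coordinate, as the minors of a matrix do. Then $G$ is polylogarithmic of weight at most $m$. To see this, integrate along a path that changes one coordinate at a time.
\item[(P2)] Let $\phi$ be polylogarithmic of weight at most $w$ in variables $(x,\epsilon)$. For $x$ outside a hypersurface, each branch near $(x,0)$ is a finite sum $\sum_l\log^l\epsilon\,(\phi_l+\dd\log\epsilon\wedge\phi_l')$ with $\phi_l,\phi_l'$ holomorphic. Their restrictions to $\epsilon=0$ are polylogarithmic of weights at most $w-l$ and $w-l-1$. This is the expansion of multiple polylogarithms along the boundary of $\overline{\mathcal M}_{0,m}$ \cite{Bro}.
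\item[(P3)] The pullback of an analytic polylogarithmic form by a rational map $g$ into its domain is polylogarithmic, with the same weight bound. If the image of $g$ lies in the exceptional hypersurface, apply (P2) to $g+\epsilon v$ for a generic vector $v$.
\end{enumerate}

\begin{lemma}\label{indep}
Iterated integrals that are linearly independent over $\C$ are linearly independent over the field of rational functions.
\end{lemma}
\begin{proof}
For a monodromy operator $\gamma$, the operator $\gamma-1$ lowers length. An invariant iterated integral is single-valued with logarithmic growth, hence constant. Consider the multiplication map on the tensor product of iterated integrals and rational functions. Its kernel is stable under monodromy. If nonzero, it would contain a nonzero invariant element $1\otimes f$, which is absurd.
\end{proof}

\begin{lemma}[Regularisation]\label{reg}
Let $\phi$ be holomorphic and polylogarithmic of weight at most $w$ on a sector $\Sigma=\{y\in(\C^\times)^m:|\arg y_\nu|<\delta\}$. Let $\epsilon_E$ multiply the coordinates in a set $E$ by a number $\epsilon>0$. Then, as $\epsilon\to0$,
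\[
\epsilon_E^*\phi=\sum_l\phi_l\log^l\epsilon+O(\epsilon^{1/2})
\]
uniformly on compact subsets of $\Sigma$, with $\phi_l$ holomorphic and polylogarithmic of weight at most $w$ on $\Sigma$. The map $\phi\mapsto\phi_0$ commutes with $\dd$ and with positive rescalings of the coordinates. Moreover, $\epsilon_E^*\phi_0=\sum_l\phi_l\log^l\epsilon$.
\end{lemma}
\begin{proof}
By (P2) the expansion holds locally uniformly outside a hypersurface, and its coefficients are unique. Each point of $\Sigma$ lies in a small polydisc, in suitable linear coordinates, whose distinguished boundary misses that hypersurface. Cauchy's formula extends the coefficients and the estimate to the polydisc. The other assertions follow from uniqueness of the expansion.
\end{proof}

\subsection{Reduction}
Let $z_j$ be linear forms on $\C^q$ depending holomorphically on parameters, with all $q\times q$ determinants $\Delta_B$ nonzero. From now on $\dd$ also acts on the parameters. Put $a_j=\dd\log z_j$, and let $\iota$ be contraction with the holomorphic Euler field of $\C^q$. Then $\omega_I=\iota(a_{i_0}\wedge\cdots\wedge a_{i_m})$. Since $\iota^2=0$,
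\begin{equation}\label{cocycle}
\sum_l(-1)^l\omega_{I\setminus i_l}=0 .
\end{equation}
We write $\Omega_I=(2\pi\ii)^{1-|I|}\omega_I$.

\begin{lemma}\label{reduce}
Each $\omega_I$ is a linear combination of forms $\gamma\wedge\omega_B$, where $B\subset I$, $|B|\leq q$, and $\gamma$ is a product of forms $\dd\log\Delta_{B'}$. If $|I|=q+1$, then
\[
\omega_I=\sum_l(-1)^l\,\dd\log\Delta_{I\setminus i_l}\wedge\omega_{I\setminus i_l}+(\text{terms with }|B|<q).
\]
\end{lemma}
\begin{proof}
Let $|I|=q+1$. By Cramer's rule, the point with coordinates $\Delta_{I\setminus i_l}z_{i_l}$ lies in a fixed hyperplane of $\PP^q$. Holomorphic $q$-forms vanish there, so $\iota\bigwedge_l(a_{i_l}+\dd\log\Delta_{I\setminus i_l})=0$. Expanding gives both claims. For larger $I$, factor $\omega_I$ as $\omega_{(i_0,\ldots,i_q)}\wedge\bigwedge_{l>q}(a_{i_l}-a_{i_0})$. Products of differences $a_i-a_j$ are combinations of forms $\omega_J$, so we may use induction on $|I|$.
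\end{proof}

\subsection{Integrals over projective space}
Call a form on the family of projective spaces \textsf{tame} if it is locally a sum of products of a smooth form with factors $\log|z_j|$, $a_j$, $\bar a_j$, in which no index occurs twice. Near any point, the equations of the hyperplanes through it, together with the parameters, extend to a coordinate system. In these coordinates the singular factors are integrable and depend on separate fibre variables. Hence a tame form has a smooth fibre integral. Its differential as a current is given by the Leibniz rule, with $\dd a_j=2\pi\ii\,\delta_{h_j}$.

Write $\A_i$ for the function $\A$ of the arrangement induced on $h_i$.

\begin{lemma}\label{sv}
On the locus of real arrangements the following hold.
\begin{enumerate}
\item The function $\A(I;J)$ is real and equals $\A(J;I)$.
\item For $q\geq2$ we have, with signs depending only on $q$ and the positions of $i$ and $j$,
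\begin{multline}\label{dA}
\dd\A(I;J)=\sum_{i\in I,\,j\in J}\bigl(\pm\A_i(I\setminus i;J\setminus j)\,\dd\log\Delta_{i\cup(J\setminus j)}\\
\pm\A_j(I\setminus i;J\setminus j)\,\dd\log\Delta_{j\cup(I\setminus i)}\bigr).
\end{multline}
\item Let $I$, $J$, $\{u,v\}$ be disjoint, with $I$ and $J$ of any size. The fibre integrals of $\omega_I\wedge\bar\omega_J$ and of $\log|z_u/z_v|\,\omega_I\wedge\bar\omega_J$ are combinations of products of forms $\dd\log\Delta_B$. Their coefficients are iterated integrals in the $\Delta_B$, of length at most $q-1$ and $q$ respectively.
\item The function $\A(I;J)$ does not vanish identically on any open set.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Conjugating the definition gives $\overline{\A(I;J)}=\A(J;I)$. The change of variables $z\mapsto\bar z$ multiplies the orientation by $(-1)^{q-1}$ and gives $\A(I;J)=\A(J;I)$.

(2) The residue of $\omega_I\wedge\bar\omega_J$ on $h_i$ is $\pm\omega_{I\setminus i}\wedge\bar\omega_J$. Apply Lemma \ref{reduce} to $\bar\omega_J$ on $h_i$. Only the displayed terms have large enough fibre degree to contribute. The residues on the $h_j$ are treated in the same way.

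(3) By Lemma \ref{reduce} we may assume $|I|=|J|=q$. The case $q=1$ is clear, and the first claim follows from (2). The differential of the second integral is the fibre integral of $\frac12(\omega_{vu}+\bar\omega_{vu})\wedge\omega_I\wedge\bar\omega_J$ plus residue terms. The former is covered by the first claim, and the latter by induction on $q$.

(4) For $q=1$ the function is $1$. For $q=2$ it is twice the logarithm of the absolute value of a cross-ratio. For $q\geq3$ the minors in \eqref{dA} are distinct, so their logarithmic differentials are independent over $\C$. If $\A(I;J)$ vanished on an open set, so would every $\A_i(I\setminus i;J\setminus j)$, by Lemma \ref{indep}. This is excluded by induction.
\end{proof}

\section{Gelfand-MacPherson forms}
Put $\theta_j=\arg z_j/2\pi$, and define
\[
\eta=\bigwedge_{j=2}^N(\dd\theta_j-\dd\theta_1),\qquad\Theta=\int_{\PP(W)}\eta .
\]
The form $\eta$ is tame, so $\Theta$ is a smooth real form on $\Gen_p^q(\C)$.

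\subsection{The explicit formula}
\begin{proof}[Proof of Theorem \ref{A}]
Let $t_j=|z_j|^2/\|z\|^2$. The Fubini-Study form of $\mathbf{CP}^{N-1}$ is $\kappa=\sum_j\dd t_j\wedge\dd\theta_j$. On the complex Grassmannian, the fibre integral of $\kappa^{n+q-1}$ over $\PP(W)$ is a $\mathrm U(N)$-invariant form. It represents the Segre class $(1/c(W))_n=c_n(\C^N/W)$. On the real Grassmannian, $\C^N/W$ is the complexified tautological bundle. Therefore this form restricts to $(-1)^k$ times the invariant form of $p_k$.

Each $H(\R)$-orbit has $2^{N-1}$ components, which contribute equally. So $\widehat P_p^q$ is $(-1)^k2^{N-1}$ times the fibre integral over $H^\circ\times\PP(W)$ of the pullback of $\kappa^{n+q-1}$ by $(\lambda,z)\mapsto\lambda^{-1}z$. This integral converges absolutely, because orbit closures are smoothly parametrised by the hypersimplex \cite{GM82,Roj}. We integrate over $H^\circ$ first.

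For $z$ off the hyperplanes, the functions $t_j(\lambda^{-1}z)$ identify $H^\circ$ with the open simplex, oriented by $\dd t_2\wedge\cdots\wedge\dd t_N$. The angles do not depend on $\lambda$. The form $\kappa^{n+q-1}$ has degree exactly $n+q-1$ in the $\dd t_j$, so its integral vanishes unless $n+q-1=N-1$, that is, $p=n$. In that case
\[
\kappa^{N-1}=(-1)^{\binom{N-1}2}(N-1)!\,\dd t_2\wedge\cdots\wedge\dd t_N\wedge\eta .
\]
The simplex has volume $1/(N-1)!$, and so $\mathsf P_n^q=s_N\Theta$.

Near a given $W$, choose a generic auxiliary real linear form $z_0$. Expanding $\iota\bigwedge_j(a_j-(\bar a_j-\bar a_0))$ gives
\begin{equation}\label{eta}
\eta=(4\pi\ii)^{1-N}\sum_{\emptyset\neq I\subset S}(-1)^{|I^c|}\sgn(I,I^c)\,\omega_I\wedge\bar\omega_{(0,I^c)} .
\end{equation}
The form $\Theta$ has degree $n-q+1$. By Lemma \ref{sv}(3), (P1) and (P3), it is polylogarithmic of weight at most $n$ on the real locus.

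Now let $q=n$. The $(1,0)$-part of $\Theta$ comes from the terms with $|I|=n+1$. Apply Lemma \ref{reduce} to them, and collect the terms containing $\dd\log\Delta_B\wedge\omega_B$. Since $n$ is even, the antiholomorphic factor is
\[
-\sgn(B,B^c)\sum_{i\in B^c}\sgn(i,B^c\setminus i)\,\bar\omega_{(0,B^c\setminus i)}=-\sgn(B,B^c)\,\bar\omega_{B^c},
\]
by \eqref{cocycle}. Thus $\Theta^{1,0}=-2^{1-2n}(2\pi\ii)^{-n}\,\Xi$, where
\[
\Xi=\sum_{|B|=n}\sgn(B,B^c)\,\A(B;B^c)\,\dd\log\Delta_B .
\]
We have $\Theta=2\operatorname{Re}\Theta^{1,0}$ and $s_{2n}=(-1)^{k+1}$. Lemma \ref{sv}(1) now gives \eqref{oneform}.
\end{proof}

\subsection{Failure of closedness}
\begin{proof}[Proof of Theorem \ref{B}]
We work on the space of $n\times2n$ matrices. By \eqref{dA}, $\dd\Xi$ is a combination of the forms $\dd\log\Delta_{B'}\wedge\dd\log\Delta_B$ with iterated integrals as coefficients. The two kinds of terms in \eqref{dA} give pairs with $|B\cap B'|=1$ and $|B\cap B'|=n-1$. These numbers differ because $n\geq4$.

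Fix a partition $S=\{i\}\sqcup I\sqcup\{j\}\sqcup J$ with $|I|=|J|=n-1$. The form $\zeta=\dd\log\Delta_{iJ}\wedge\dd\log\Delta_{iI}$ arises exactly twice, from the summands $B=iI$ and $B=iJ$ of $\Xi$. Its total coefficient is
\[
\pm\bigl(\sgn(i,I,j,J)\,\A_i(I;J)-\sgn(i,J,j,I)\,\A_i(J;I)\bigr)=\pm2\A_i(I;J),
\]
by Lemma \ref{sv}(1) and because $n-1$ is odd.

We claim that $\zeta$ is not a constant linear combination of the forms attached to the other pairs. Choose $u\in I$ and $v\in J$, and take all columns except $u,v$ generic. Take column $u$ generic in the span of the other columns of $iI$. Then take column $v$ generic in the span of the other columns of $iJ$. A generic vector of a hyperplane is dependent on $n-1$ given independent vectors only if they span that hyperplane. Hence $\Delta_{iI}$ and $\Delta_{iJ}$ are the only maximal minors that vanish. Their differentials are independent, as one sees by moving columns $u$ and $v$. The double residue at this point is nonzero on $\zeta$ and zero on all the other pairs, which proves the claim.

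If $\dd\Xi$ vanished on a real open set, Lemma \ref{indep} and the claim would force $\A_i(I;J)$ to vanish there. This contradicts Lemma \ref{sv}(4).
\end{proof}

\subsection{Comparison with the volume form}
The next construction is a variant of the Chow polylogarithm \cite{Gon95}. Call a form $\phi$ on $\Gen_p^q(\R)$ \textsf{admissible} if it is real-analytic and polylogarithmic of weight at most $n$, and $\mu^*\phi$ is a polynomial in $\log\mu$ for $\mu\in H^\circ$. We allow complex values.

\begin{proposition}\label{chow}
There is a cochain $\mathsf R$ of admissible forms, supported on the row $p=n$, with $D\mathsf R=\mathsf V-\mathsf P$.
\end{proposition}
\begin{proof}
Introduce a variable $s\in[0,1]$ and put
\[
b_j=\dd\theta_j+\frac{\dd(s\log|z_j|)}{2\pi\ii},\qquad\widetilde\Omega_S=\bigwedge_{j\geq2}(b_j-b_1),\qquad R=\int_{[0,1]\times\PP(W)}\widetilde\Omega_S .
\]
The form $\widetilde\Omega_S$ is tame. It equals $\eta$ at $s=0$ and $\Omega_S$ at $s=1$. As currents, $\dd b_j=\delta_{h_j}$, so $\dd\widetilde\Omega_S=\sum_j(-1)^j\delta_{h_j}\wedge\widetilde\Omega_{S\setminus j}$. Stokes' theorem gives
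\[
\dd R+\beta R=\int_{\PP(W)}\Omega_S-\Theta .
\]
The integral on the right vanishes for $q\geq2$, since $\Omega_S$ is holomorphic. The identity \eqref{cocycle} holds for $\widetilde\Omega$ as well, so $\alpha R=0$. Hence $\mathsf R_n^q=s_{N-1}R$ satisfies $D\mathsf R=\mathsf V-\mathsf P$.

The form $\widetilde\Omega_S$ involves only differences of the $b_j$. With three auxiliary linear forms, we may therefore replace $a_j$, $\bar a_j$, $\log|z_j|$ by $a_j-a_0$, $\bar a_j-\bar a_{0'}$, $\log|z_j/z_{0''}|$. Write $\widetilde\Omega_S=\sum_j(-1)^{j-1}\bigwedge_{i\neq j}b_i$, expand, and integrate over $s$. This gives integrals of the second kind in Lemma \ref{sv}(3). Since $R$ has degree $n-q$, it is analytic and polylogarithmic of weight at most $n$. Translation by $\mu$ only adds constants to the $\log|z_j|$, so $\mu^*R$ is affine in $\log\mu$.
\end{proof}

\section{The real bi-Grassmannian cocycle}

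\subsection{The gallery complex}
By an \textsf{oriented matroid} $M$ of type $(p,q)$ we mean a pattern $\chi(B)=\sgn\Delta_B$, up to a common sign, that occurs on $\Gen_p^q(\R)$. Let $U_M$ be the open set where it occurs. We regard $\alpha_jM$ and $\beta_jM$ as oriented matroids on the ordered set $S\setminus j$.

A \textsf{label} is a pair $(F,b)$ with $F\subset S$, $|F|=q-1$ and $b\in S\setminus F$. It determines the vector $x_{F,b}\in W$ whose coordinates in $F$ vanish and whose $b$th coordinate is $1$. Let $T\subset S$ with $|T|>q$. A \textsf{chamber} is a vector $C\in\{\pm1\}^T$ that occurs as the signs of the $T$-coordinates of a real point of $W$. A sign vector is \textsf{adjacent} to $(F,b)$ if it agrees on $T\setminus F$ with the signs of $x_{F,b}$ or with those of $-x_{F,b}$. By genericity, every such sign vector is a chamber. Every chamber is adjacent to some label, given by an extreme ray. All these notions depend only on $M$.

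\begin{definition}
A \textsf{Betti vertex} is a chamber. A \textsf{de Rham vertex} is a chamber together with an adjacent label. The vertex $-v$ is obtained from $v$ by negating the chamber. A \textsf{gallery} is a sequence of vertices $(v_0,\ldots,v_m)$ along which each coordinate changes sign at most once. Let $\G_m(M,T)$ be the $\Q$-span of the galleries, modulo those with two equal consecutive vertices and modulo
\begin{equation}\label{cyclic}
(v_0,\ldots,v_m)=(-1)^m(v_1,\ldots,v_m,-v_0).
\end{equation}
The boundary $\partial$ is the alternating sum of the omissions of a vertex. The galleries with only Betti vertices, or only de Rham vertices, span subcomplexes $\G^{\mathrm B}$ and $\G^{\mathrm{dR}}$.
\end{definition}

We need a theorem of Edelman and Walker \cite{EW} on central real arrangements. Let $C\neq C'$ be chambers, and order all chambers by inclusion of the sets of hyperplanes separating them from $C$. If $[C,C']$ is the set of all chambers around a face of codimension $r$, then the open interval $(C,C')$ is homotopy equivalent to a sphere of dimension $r-2$. Otherwise it is contractible.

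\begin{proposition}\label{acyclic}
Forgetting labels gives quasi-isomorphisms from $\G(M,T)$ and $\G^{\mathrm{dR}}(M,T)$ to $\G^{\mathrm B}(M,T)$. All three complexes have zero homology in degrees $\geq q$.
\end{proposition}
\begin{proof}
Fix $j_0\in T$. Among the $2(m+1)$ rotations \eqref{cyclic} of a gallery, exactly one has sign $+$ at $j_0$ at every vertex. So each complex is the normalised chain complex of the simplicial set of such galleries. Choose a vertex $v(C)$ of the allowed kind over each chamber $C$. If $v_l$ has chamber $C_l$, then
\[
(v_0,\ldots,v_m)\mapsto\sum_l(-1)^l(v_0,\ldots,v_l,v(C_l),\ldots,v(C_m))
\]
is a homotopy between the identity and the map that replaces each $v_l$ by $v(C_l)$. This proves the first claim.

Filter $\G^{\mathrm B}$ by the number of hyperplanes separating $C_0$ from $C_m$. In positive degrees, the associated graded complex is the sum over pairs $C\neq C'$ of the reduced chain complexes of $(C,C')$, shifted by two. By the theorem above, such a summand has homology only in the codimension of a face. This face is nonzero, since $C$ and $C'$ agree at $j_0$. Its codimension is thus at most $q-1$.
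\end{proof}

\subsection{Fundamental chains}
There are three natural operations. The inclusion $\G(\alpha_jM,T)\subset\G(M,T)$ is defined for $j\notin T$. The projection $\pr_j\colon\G(M,T)\to\G(M,T\setminus j)$ forgets a sign and keeps the labels. Finally, let $j\in T$. A vertex $v$ for $(\beta_jM,T\setminus j)$ gives two vertices $v^+,v^-$ for $(M,T)$: insert the sign at $j$, and replace the label $(F,b)$, if there is one, by $(F\cup j,b)$. The \textsf{tube} over a gallery is
\[
\mathsf t_j(v_0,\ldots,v_m)=\sum_{\pm}\sum_{l=0}^m(-1)^l(v_0^\pm,\ldots,v_l^\pm,v_l^\mp,\ldots,v_m^\mp).
\]
It respects \eqref{cyclic}. Indeed, one rotation takes the term $l\geq1$ to the term $l-1$ for the rotated gallery, and two rotations take the term $0$ to the term $m$.

The tube consists of two standard prisms, which together triangulate the product of a circle and a simplex. The usual identities for prisms give $\partial\mathsf t_j=-\mathsf t_j\partial$ and $\mathsf t_i\mathsf t_j=-\mathsf t_j\mathsf t_i$. Also $\pr_i\mathsf t_j=\mathsf t_j\pr_i$ for $i\neq j$, and $\pr_j\mathsf t_j=0$ because its terms are degenerate.

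Put $\varepsilon_T(j)=(-1)^{\#\{i\in T:\,i\leq j\}}$. Let $\tau_j=\varepsilon_T(j)\mathsf t_j$, where $T$ is the set in the target. On $\G_m(M,T)$ define
\[
\mathsf d=(-1)^{m+1}\partial,\qquad\varpi=(-1)^{|T|}\sum_{j\in T}\varepsilon_T(j)\pr_j .
\]
With these signs, $\mathsf d$, $\varpi$ and the $\tau_j$ all commute, and $\varpi^2=0$.

A \textsf{family} $Y$ assigns an element of $\bigoplus_T\G(M,T)$ to every $M$. We set $Y(M)=0$ if $p=0$ or $q=0$, and define
\[
(\alpha Y)(M)=\sum_j(-1)^jY(\alpha_jM),\qquad(\beta Y)(M)=\sum_j(-1)^j\tau_jY(\beta_jM).
\]
Then $(\alpha-\beta)^2=0$. The operator $D=(-1)^N\mathsf d+\alpha-\beta$ has square zero and commutes with $\varpi$.

\begin{proposition}\label{chains}
For $r\geq n$ there are families $Y_r^{\mathrm B}$, $Y_r^{\mathrm{dR}}$, $Z_r$, with values in $\G^{\mathrm B}$, $\G^{\mathrm{dR}}$, $\G$ respectively, such that
\[
DY_r^{\mathrm B}=\varpi Y_{r+1}^{\mathrm B},\qquad DY_r^{\mathrm{dR}}=\varpi Y_{r+1}^{\mathrm{dR}},\qquad Y_r^{\mathrm{dR}}-Y_r^{\mathrm B}=DZ_r+\varpi Z_{r+1}.
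\]
They involve only sets with $|T|=q+r$, and so vanish for $p<r$. The chains $Y_r(M)$ have degree $2q-2+p-r$, and $Z_r(M)$ has degree one more. For $(p,q)=(r,1)$, each $Y_r(M)$ is $s_N$ times a vertex.
\end{proposition}
\begin{proof}
We use induction on $N$, and descending induction on $r$ for each $M$. For either kind of $Y$ we must solve
\[
(-1)^N\mathsf dY_r(M)=\bigl(\varpi Y_{r+1}-(\alpha-\beta)Y_r\bigr)(M).
\]
The right side is a cycle, by the equations already solved. Its degree is $2q-3+p-r$. Proposition \ref{acyclic} provides a solution unless $(q,p-r)$ is $(1,0)$, $(1,1)$ or $(2,0)$.

In the first case the equation is empty, and we take $s_N$ times any vertex of the required kind. In the second case there is one chamber up to sign, so a $0$-cycle bounds when its coefficients sum to zero. In the summand $T=S\setminus j$ they sum to $(-1)^{N+j}s_N-(-1)^js_{N-1}=0$.

In the third case we may forget labels. Let $C_0,\ldots,C_N=-C_0$ be consecutive chambers of the plane $W$. Up to sign, the cycle is
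\[
\sum_{l=1}^N(C_{l-1},C_l)+\sum_{l=1}^N(C_l,C_{l-1}).
\]
By \eqref{cyclic}, $(C_{N-1},C_N)=-(C_0,C_{N-1})$. Hence the first sum is the boundary of $\sum_{l=1}^{N-2}(C_0,C_l,C_{l+1})$. The second sum bounds by the same argument with the order reversed.

For $Z_r$ we must solve
\[
(-1)^N\mathsf dZ_r(M)=\bigl(Y_r^{\mathrm{dR}}-Y_r^{\mathrm B}-\varpi Z_{r+1}-(\alpha-\beta)Z_r\bigr)(M).
\]
The right side is again a cycle. Its degree $2q-2+p-r$ is at least $q$ unless $(p,q)=(r,1)$. In that case it is a multiple of a difference of two vertices, and it bounds.
\end{proof}

\subsection{Periods of galleries}
Choose numbers $\epsilon_{jb}>0$ for $j\neq b$, and let $W\in U_M$. We attach a vector $y\in(\R^\times)^T$ to each vertex. For a Betti vertex $C$ put $y=C$. For a de Rham vertex with chamber $C$ and label $(F,b)$ put
\[
y_j=C_j\,|(x_{F,b})_j|\quad(j\notin F),\qquad y_j=C_j\,\epsilon_{jb}\quad(j\in F).
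\]
Let $\sigma$ be a gallery with vectors $y^{(0)},\ldots,y^{(m)}$. For $t$ in the standard $m$-simplex, put $\varphi_l=t_0+\cdots+t_{l-1}$ and
\begin{equation}\label{simplex}
z(t)=\sum_{l=0}^my^{(l)}\int_{\varphi_l}^{\varphi_{l+1}}e^{-\pi\ii\varphi}\,\dd\varphi .
\end{equation}
Each coordinate changes sign at most once, so the nonzero terms of $z_j(t)$ lie in an open half-plane. Thus $z$ maps the simplex to the torus $(\C^\times)^T/\C^\times$. Let $w=\log z/2\pi\ii$ be a continuous lift to $\C^T/\C$. At a Betti vertex $v_l$, its value $g_l$ is represented by a point of $(\frac12\Z)^T$.

Let $t'$ be obtained from $t$ by setting the Betti coordinates to zero, and let $|t'|$ be the sum of its entries. The \textsf{realisation} of $\sigma$ is the simplex in the torus with lift
\begin{equation}\label{join}
t\longmapsto\sum_{v_l\text{ Betti}}t_lg_l+|t'|\,w(t'/|t'|).
\end{equation}
It is the join of an affine simplex and a smooth simplex, so Stokes' theorem applies to it. Realisation commutes with faces, degeneracies and the projections $\pr_j$. It also commutes with rotation, which only multiplies \eqref{simplex} by a scalar. Let $\langle\sigma\rangle_\epsilon$ be the form on $U_M$ obtained by fibre integration of $\Omega_T$ over the realisation. This defines a linear map on $\G(M,T)$.

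\begin{lemma}\label{formal}
We have $\langle\mathsf d\sigma\rangle_\epsilon=\dd\langle\sigma\rangle_\epsilon$, $\langle\varpi\sigma\rangle_\epsilon=0$ and $\langle\tau_j\sigma\rangle_\epsilon=\beta_j^*\langle\sigma\rangle_\epsilon$. The inclusion $\G(\alpha_jM,T)\subset\G(M,T)$ corresponds to $\alpha_j^*$.
\end{lemma}
\begin{proof}
The first identity is Stokes' theorem, the second is \eqref{cocycle}, and the last assertion holds by definition. The tube $\mathsf t_j\sigma$ is realised by a map on the product of a circle and a simplex. Its coordinates other than $j$ are those of $\sigma$. For $i\neq j$ the function $z_j/z_i$ winds once along the circle, since by \eqref{simplex} it makes a positive half turn along each of $(v^+,v^-)$ and $(v^-,v^+)$. Now integrate
\[
\Omega_T=\varepsilon_T(j)\,\frac{\dd\log(z_j/z_i)}{2\pi\ii}\wedge\Omega_{T\setminus j}
\]
over the circle first.
\end{proof}

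Suppose that $\sigma$ has $r+1\geq1$ de Rham vertices, and let $\sigma'$ be the face that they span. Then $\langle\sigma\rangle_\epsilon$ is a linear combination, with constant coefficients, of the forms
\begin{equation}\label{basic}
\int_{\sigma'}\omega_I\qquad\text{and}\qquad\int_{\sigma'}\log(z_i/z_j)\,\omega_I .
\end{equation}
Indeed, $\Omega_T$ has constant coefficients on $\C^T/\C$. Integrating \eqref{join} over the Betti coordinates contracts it with the vectors $g_l-w$, up to a rational factor. The exterior product of these vectors is affine in $w$.

\begin{lemma}\label{universal}
Regard the absolute values of the entries of the vectors of $\sigma'$ as independent variables. A form \eqref{basic} of degree $d$ extends holomorphically to a sector, and is polylogarithmic of weight at most $r+1+d$. It is unchanged by positive rescaling of a vector. Under positive rescaling of a coordinate in all the vectors, it is affine in the logarithm of the factor.
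\end{lemma}
\begin{proof}
The coefficients in \eqref{simplex} define a fixed simplex in $\mathbf{CP}^r$, with faces in the coordinate subspaces. The $z_j$ are linear forms on this space, with the vectors of $\sigma'$ as the rows of their matrix. The nonzero coefficients have phases $e^{-\pi\ii\psi_l}$, with $\psi_l\in(0,1)$ strictly increasing. Deform their absolute values linearly to $t_l$, and the $\psi_l$ linearly to $(l+\frac12)/(r+1)$. No $z_j$ vanishes during this homotopy, and faces stay in their subspaces. The coefficients of \eqref{basic} are integrals of holomorphic forms of top degree on $\mathbf{CP}^r$, so they do not change.

After the deformation, the terms of each $z_j$ lie in an angle of size at most $\pi r/(r+1)$. This gives the extension to a sector. Rescaling a vector now just reparametrises the simplex. Rescaling a coordinate adds a constant to its logarithm.

By Lemma \ref{reduce} on $\mathbf{CP}^r$, it remains to treat the functions \eqref{basic} with $|I|=r+1$. By Stokes' theorem, their differentials are sums of integrals of the same kind over the faces and, in the second case, of $\pm\int_{\sigma'}\omega_{ji}\wedge\omega_I$. Apply Lemma \ref{reduce} again and use induction on $r$. It follows that these functions are iterated integrals in the minors of the matrix, of lengths at most $r$ and $r+1$. Now use (P1).
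\end{proof}

We define the \textsf{period} $\langle\sigma\rangle$ by letting the $\epsilon_{jb}$ tend to zero one at a time, in the lexicographic order of $(j,b)$. At each step we keep the constant term of the expansion in $\log\epsilon_{jb}$. Lemmas \ref{universal} and \ref{reg}, together with (P3), show that $\langle\sigma\rangle$ exists and is analytic and polylogarithmic on all of $U_M$. The order of the limits is compatible with passing from $S$ to $S\setminus j$. So Lemma \ref{formal} gives, for every family $Y$,
\begin{equation}\label{chainmap}
\langle DY\rangle=D\langle Y\rangle,\qquad\langle\varpi Y\rangle=0 .
\end{equation}

\begin{proposition}\label{periods}
Let $\sigma$ be a gallery in $\G_m(M,T)$.
\begin{enumerate}
\item If $\sigma$ has no de Rham vertex, then $\langle\sigma\rangle$ is a rational constant if $m=|T|-1$, and zero otherwise.
\item If $\sigma$ has more than $q$ de Rham vertices, then $\langle\sigma\rangle=0$.
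\item The weight of $\langle\sigma\rangle$ is at most $q+\deg\langle\sigma\rangle$.
\item The form $\mu^*\langle\sigma\rangle$ is a polynomial in $\log\mu$ for $\mu\in H^\circ$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The realisation is an affine simplex with rational vertices, independent of $W$.

(2) Consider a de Rham vertex with label $(F,b)$. For $j\in F$, let $u_j\in W$ have coordinate $1$ at $j$ and coordinate $0$ on the rest of $F\cup b$. Replace its vector $y$ by the projection to $\R^T$ of
\[
\pm x_{F,b}+\sum_{j\in F\cap T}\epsilon_{jb}C_ju_j\in W,
\]
where the sign is chosen to agree with $C$. This multiplies the entries of $y$ by functions which are affine in $\epsilon$ and equal to $1$ at $\epsilon=0$. They are positive for small $\epsilon$, locally in $W$.

The expansion in Lemma \ref{reg} is locally uniform. So taking the constant term in one $\epsilon_{jb}$ just sets that variable to zero in these factors. After all the limits, the replacement has no effect on the period. But the new simplex $\sigma'$ lies in the projection of $\PP(W)$, and it has dimension at least $q$. There, by Lemma \ref{reduce}, each $\omega_I$ is a sum of base forms times forms of degree at most $q-1$. Hence the integrals \eqref{basic} vanish.

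(3) This follows from (1), (2) and Lemma \ref{universal}.

(4) Replacing $W$ by $\mu W$ multiplies $(x_{F,b})_j$ by $\mu_j/\mu_b$. Up to rescaling vectors and coordinates, this is the same as keeping $W$ and multiplying $\epsilon_{jb}$ by $\mu_b/\mu_j$. By Lemmas \ref{universal} and \ref{reg}, each of these operations acts on the period polynomially in the logarithms of the factors.
\end{proof}

\subsection{Construction of the cocycle}
\begin{proof}[Proof of Theorem \ref{C}]
Apply \eqref{chainmap} to Proposition \ref{chains} with $r=n$. This gives
\[
\langle Y_n^{\mathrm{dR}}\rangle-\langle Y_n^{\mathrm B}\rangle=D\langle Z_n\rangle .
\]
The chain $Y_n^{\mathrm{dR}}(M)$ has degree at least $q$ unless $(p,q)=(n,1)$. In that case it is a single vertex, realised by the point $W$. Hence $\langle Y_n^{\mathrm{dR}}\rangle=\mathsf V$, by Proposition \ref{periods}(2).

By Proposition \ref{periods}(1), the cochain $c'=\langle Y_n^{\mathrm B}\rangle$ is supported where $2q-2+p-n=q+n-1$, that is, where $N=2n+1$. It takes a constant rational value on each $U_M$.

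The form $\langle Z_n(M)\rangle$ has degree $2n-N$ and weight at most $q+2n-N=2n-p\leq n$. So it is admissible. By Proposition \ref{chow}, the admissible cochain $\Phi'=\langle Z_n\rangle-\mathsf R$ satisfies
\begin{equation}\label{almost}
\mathsf P=c'+D\Phi' .
\end{equation}
It is supported on the rows $p\geq n$.

It remains to descend to configurations. Average \eqref{almost} over the diagonal sign matrices. This commutes with $D$, fixes $\mathsf P$, and makes $c'$ a cochain on configurations. Let $\mathcal P$ be the complex of sign-invariant admissible cochains on the rows $p\geq n$. Let $\mathcal P_0$ be the subcomplex of those pulled back from configurations.

Choose an algebraic trivialisation $\Gen_p^q\cong H\times\mathrm C_p^q$ over $\R$, by normalising a projective frame, and coordinates $\mu_i$ on $H$. A form in $\mathcal P$ is uniquely a sum of monomials in $\log|\mu_i|$ and $\dd\log\mu_i$ times analytic forms on $\mathrm C_p^q(\R)$. By (P2), the coefficient of a monomial of total degree $l$ is polylogarithmic of weight at most $n-l$. For each $l>0$, the monomials of total degree $l$ span an acyclic complex. Hence $\mathcal P/\mathcal P_0$ is acyclic for $\dd$.

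Only finitely many $(p,q)$ occur in each degree of the bi-Grassmannian complex. Filtering by $N$, we see that $\mathcal P/\mathcal P_0$ is also acyclic for $D$. Since $D\Phi'\in\mathcal P_0$, we can change $\Phi'$ by a coboundary so that it lies in $\mathcal P_0$.

Finally, take real parts and apply $\Alt$. Both operations commute with $D$ and fix $\mathsf P$. This gives $c$ and $\Phi$. The cochain $\Psi=\Phi+\operatorname{Re}\mathsf R$ satisfies $\mathsf V=c+D\Psi$.
\end{proof}

\section{The functional equation of the higher Rogers function}
In this section $p=n$. We compute the bottom row of $c'$ by comparing $Y_n^{\mathrm B}$ with an explicit family of chains.

\subsection{Fundamental systems}
Let $\mathbf T=\R/\Z$, identified with the unit circle. Let $K(M)\subset\mathbf T^S$ be the closed set of points $z$ with the following property: for $|u|=1$, the sign vector of $\operatorname{Re}(uz)$ is a chamber whenever it has no zero entry. We have $\mathbf T_j\times K(\beta_jM)\subset K(M)$, where $\mathbf T_j$ is the $j$th factor.

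Take $z\in K(M)$ with $z_{j_0}=-\ii$. The step function $\varphi\mapsto\sgn\operatorname{Re}(e^{\pi\ii\varphi}z)$ on $(0,1)$ determines a Betti gallery with sign $+$ at $j_0$, and a point $t$ of its simplex. For Betti galleries the maps \eqref{simplex} and \eqref{join} agree, and they recover $z$ from these data. So $K(M)/\mathbf T$ is a cell complex with chain complex $\G^{\mathrm B}(M,S)$. By Proposition \ref{acyclic}, $K(M)\cong K(M)/\mathbf T\times\mathbf T$ has no rational homology in degrees greater than $q$.

We use rational combinations of affine simplices with rational vertices, regarded as currents. A \textsf{fundamental system} consists of such chains $\Gamma(M)$ of dimension $2q-1$ in $K(M)$, with
\[
\partial\Gamma(M)=-\sum_j\mathbf T_j\times\Gamma(\beta_jM).
\]
For $q=1$ we require $\Gamma(M)$ to be the positively oriented circle $K(M)$. For a chain of top dimension, $\vol$ denotes the integral of $\dd\theta_1\wedge\cdots\wedge\dd\theta_N$. Thus $\vol\Gamma$ is defined for $q=n+1$.

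\begin{lemma}\label{unique}
For every fundamental system $\Gamma$ there is a $\Q$-valued function $g$ of oriented matroids of type $(n,n)$ such that $(c')_n^{n+1}=(-1)^k\vol\Gamma+\beta g$.
\end{lemma}
\begin{proof}
For $p=n$, Proposition \ref{chains} says that $s_N\partial Y_n^{\mathrm B}(M)=-s_{N-1}\sum_j\mathsf t_jY_n^{\mathrm B}(\beta_jM)$. So the preimages $\Gamma'(M)=s_NY_n^{\mathrm B}(M)\times\mathbf T$ form a fundamental system. For $N=2n+1$ we have $\vol\Gamma'=s_Nc'=(-1)^kc'$.

By induction on $q$, we find chains $\Lambda(M)$ in $K(M)$ with
\[
\Gamma'(M)-\Gamma(M)-\sum_j\mathbf T_j\times\Lambda(\beta_jM)=\partial\Lambda(M).
\]
Take $\Lambda=0$ for $q=1$. For $q\geq2$ the left side is a cycle of dimension $2q-1>q$, so it bounds. Taking volumes gives $\vol\Gamma'-\vol\Gamma=-\beta(\vol\Lambda)$.
\end{proof}

\subsection{An explicit system}
A \textsf{cocircuit} is the sign vector $X$ of one of the vectors $\pm x_{F,b}$; its zero set is $F$. Let $Q_X$ be the face of $[-1,1]^S$ on which $x_j=X_j$ for $j\notin F$. Orient it by $X_m\chi(m,F)\,\dd x_F$. This does not depend on the choice of $m\notin F$.

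The sum $\Pi(M)=\sum_XQ_X$ is a cycle. Indeed, a facet of $Q_X$ corresponds to a two-dimensional cone of the arrangement. This cone has two extreme rays, and they induce opposite orientations because $\chi$ is alternating. The cubes with $j\in F$ add up to $\pm[-1,1]_j\times\Pi(\beta_jM)$.

Regard $\Pi(M)\times\Pi(M)$ as a cycle in a product of squares $\square_j$, with coordinates $(x_j,x_j')$. It does not depend on the common sign of $\chi$. Let $E(M)$ be the sum of the cells $Q_X\times Q_{X'}$ whose zero sets $F,F'$ are disjoint. These are the cells that lie in $\prod_j\partial\square_j$. The part of $\partial(\Pi\times\Pi)=0$ in this product reads
\begin{equation}\label{E}
\partial E(M)=-(-1)^q\sum_j\partial\square_j\times E(\beta_jM).
\end{equation}

For $\varphi\in[0,\frac14]$, wrap $\partial\square$ once around $\mathbf T$, linearly on each side, so that the corners $(1,1)$, $(-1,1)$, $(-1,-1)$, $(1,-1)$ go to $\varphi$, $\frac12-\varphi$, $\frac12+\varphi$, $1-\varphi$. Apply this map in every coordinate. Let $\Gamma(M)$ be the image of $[0,\frac14]\times E(M)$, multiplied by $(-1)^{q(q+1)/2-1}$.

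\begin{lemma}\label{explicit}
The chains $\Gamma(M)$ form a fundamental system, and $\vol\Gamma=(-1)^k\Alt(e\smile e)$.
\end{lemma}
\begin{proof}
Each cell maps onto a rational polytope. For $0<\varphi<\frac14$, its points are the arguments of the vectors $z=x\cos2\pi\varphi+\ii x'\sin2\pi\varphi$ with $x\in Q_X$ and $x'\in Q_{X'}$. For generic $u$ we have $\operatorname{Re}(uz)=\lambda x+\lambda'x'$ with $|\lambda|\neq|\lambda'|$. Its signs agree with $\pm X$ off $F$, or with $\pm X'$ off $F'$. Hence $\Gamma(M)$ lies in $K(M)$.

For $q=1$ the four cells form the positive circle. For $q\geq2$ the ends $\varphi=0,\frac14$ have images of dimension $q-1<2q-2$. They contribute nothing to the boundary, and the boundary relation follows from \eqref{E}.

Now let $q=n+1$, so that the sign in the definition of $\Gamma$ is $(-1)^k$. Each cell determines a partition $S=\{m\}\sqcup F\sqcup F'$, and each partition comes from four cells $(\pm X,\pm X')$. The unsigned volume of a cell is
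\[
\int_0^{1/4}\bigl(\tfrac12-2\varphi\bigr)^n(2\varphi)^n\,\dd\varphi=\frac{n!^2}{4^{n+1}(2n+1)!}.
\]
The derivatives $\partial\theta_m/\partial\varphi$, $\partial\theta_j/\partial x_j$ for $j\in F$, and $\partial\theta_j/\partial x'_j$ for $j\in F'$ have signs $X_mX'_m$, $-X'_j$ and $X_j$. Since $n$ is even, the cell therefore counts with the sign
\[
\sgn(m,F,F')\,\chi(m,F)\,\chi(m,F')\prod_{j\in F}X'_j\prod_{j\in F'}X_j .
\]
This is the same for all four cells. Taking $X_j=\chi(j,F)$ and $X'_j=\chi(j,F')$, it becomes
\[
\sgn(m,F,F')\prod_{j\notin F}\chi(j,F)\prod_{j\notin F'}\chi(j,F')=4^n\sgn(m,F,F')\,e(v_m,v_F)\,e(v_m,v_{F'}).
\]
Here $v_1,\ldots,v_N\in\R^n$ are the vectors of the configuration. We have used that $W$ is their space of linear relations, so that $\chi(B)=\sgn(B,B^c)\sgn\det(v_{B^c})$ up to a common sign. Summing over the cells gives
\[
\vol\Gamma=(-1)^k\frac{n!^2}{(2n+1)!}\sum_{(m,F,F')}\sgn(m,F,F')\,e(v_m,v_F)\,e(v_m,v_{F'}).
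\]
Since $e$ is alternating, this is $(-1)^k\Alt(e\smile e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemmas \ref{unique} and \ref{explicit}, $(c')_n^{n+1}=\Alt(e\smile e)+\beta g$. In \eqref{almost}, replace $c'$ by $c'+Dg$ and $\Phi'$ by $\Phi'-g$. The bottom row of $c'$ becomes $\Alt(e\smile e)$. This function is alternating and invariant under sign changes, so the rest of the proof of Theorem \ref{C} leaves it unchanged.

The two equations are the components $(n,n)$ and $(n,n+1)$ of $\mathsf P=c+D\Phi$. For the second we use that the function $\widehat P_n^{n+1}$ is zero, because Pontryagin forms restrict to zero on torus orbits \cite[Theorem 1.2.3]{GM82}.
\end{proof}

\begin{remark}
Let $k=1$, and let $L_{\R}$ be the Rogers dilogarithm. On the configuration $(\infty,0,1,x)$ we have $\A(12;34)=2\log|x|$ and $\Xi=4\,\dd L_{\R}$. So \eqref{oneform} gives $\widehat P_2^2=2\pi^{-2}\dd L_{\R}$, in agreement with \cite{Roj}. Alternation forces $L=(L_{\R}-\pi^2/12)/4\pi^2$ on $0<x<1$. For five cyclically ordered points, both sides of the functional equation in Theorem \ref{D} equal $1/48$.
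\end{remark}

For $k\geq2$ our construction of $L$ involves choices. We have not compared it with Goncharov's analytic function.

\begin{question}
Does $L$ agree with a multiple of a branch of the Grassmannian $n$-logarithm of \cite{Gon13}, modulo products, terms of lower weight and the image of $\beta$?
\end{question}

\end{document}
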